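\documentclass{amsart}

\def\CC{\mathbf{C}}
\def\RR{\mathbf{R}}
\def\ZZ{\mathbf{Z}}
\def\W{\mathcal{W}}
\def\Comp{\operatorname{Comp}}
\def\Mat{\operatorname{Mat}}
\def\Asc{\operatorname{Asc}}
\def\ch{\operatorname{ch}}
\def\inv{\operatorname{inv}}
\def\rk{\operatorname{rk}}
\def\relint{\operatorname{relint}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Linear relations among chromatic functions of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The chromatic word-quasisymmetric function of a matroid records the
  weightings of its ground set that have a unique optimal basis. We
  show that these functions, for matroids on $d$ elements, span a
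  lattice of rank $d!$, as conjectured by Penaguiao and Rehberg. We
  find all linear relations among the functions, equations for the
  lattice, and $d!$ coefficients that are integral coordinates on
  it. To do this, we express each coefficient as a signed count of
  lattice points. This also identifies the lattice with the
  $K$-theory of the permutohedral variety.
\end{abstract}

\maketitle

\section{Introduction}
Our purpose is to determine the kernel and the image of the map that
sends a matroid to its chromatic function in noncommuting
variables. Let $M$ be a matroid on $E=\{1,\dots,d\}$, where
$d\geq1$. A weighting $w\in\RR^E$ is $M$-generic if exactly one basis
of $M$ has minimum total weight. The chromatic word-quasisymmetric
function of $M$ is
\[
\psi(M)=\sum_{w} x_{w_1}x_{w_2}\cdots x_{w_d},
\]
where $w$ runs over the $M$-generic weightings by positive integers
and the variables $x_1,x_2,\dots$ do not commute. Allowing them to
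commute gives the quasisymmetric function of Billera, Jia and Reiner
\cite{bjr}. Penaguiao and Rehberg \cite{pr} studied $\psi$ and
conjectured, on computational evidence, that its image in degree $d$
has rank $d!$. They also proposed a witness: the matrix of
coefficients indexed by loopless nested matroids and max-min set
compositions should be nonsingular
\cite[Conjectures~1.3 and~4.14]{pr}. Theorem~\ref{thm:nested} proves
both conjectures and shows that this matrix has determinant $\pm1$.

Two results go into that theorem. One is due to Derksen and Fink
\cite{df}, who expanded the indicator function of any matroid polytope
in terms of nested matroids. Together with Hampe's enumeration of
loopless nested matroids \cite{hampe}, it bounds the rank above by
$d!$. The other is a description of the image of $\psi$, which gives
the matching lower bound and takes up most of the paper.

The lower bound asks for many matroids whose generic weightings can be
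controlled. We produce integer combinations of matroids instead, by
way of larger polytopes. On a polytope with $0/1$ vertices, the test
of whether a face is a vertex agrees with a signed count of the
interior lattice points of the face. The count, unlike the test, is a
valuation on all lattice polytopes. We may therefore work with large
permutohedra, whose facets can be moved one at a time, and cut them
into matroid polytopes afterwards.

Valuations of this kind belong to McMullen's theory of the polytope
algebra \cite{mcmullen}, which Morelli related to the $K$-theory of
toric varieties \cite{morelli}. Eur, Huh and Larson used that
relation, and subdivision by unit cubes, to identify the valuative
group of matroids with the $K$-theory of the stellahedral variety
\cite{ehl}. Recently, Wang described the $K$-theory of the
permutohedral variety by balancing conditions \cite{wang}. What is new
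here is the connection between this theory and $\psi$, and its
consequences for the kernel and image of $\psi$.

We regard $\psi(M)$ as an integer valued function on the set
compositions of $E$. Such a function is called balanced if it
satisfies the linear equations of Section~\ref{sec:equations}. The
description of the image is as follows.
\begin{theorem*}
  Let $\W_d$ be the group of balanced functions on the set
  compositions of $E$.
  \begin{enumerate}
  \item[(i)] $\W_d$ is the $\ZZ$-linear span of the functions
    $\psi(M)$, for $M$ a matroid on $E$.
  \item[(ii)] Every integer valued function on the $d!$ max-min set
    compositions of $E$ extends uniquely to an element of $\W_d$.
  \end{enumerate}
\end{theorem*}

Section~\ref{sec:polytopes} collects the facts we need about polytopes
and extends $\psi$ to lattice generalized permutohedra. The theorem
above is proved in Section~\ref{sec:extension}, as
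Theorem~\ref{thm:extension}. From it we deduce the two conjectures,
and the kernel of $\psi$, in Section~\ref{sec:nested}.
Section~\ref{sec:toric} interprets the results on the permutohedral
variety and compares the balancing equations with a classical theorem
on acyclic orientations. No algebraic geometry is used before that
section.

\section{Generalized permutohedra}\label{sec:polytopes}
\subsection{Background on set compositions and faces}
A \textbf{set composition} $A=(A_1|\cdots|A_k)$ of a finite set is an
ordered partition of it into non-empty blocks. We write $\ell(A)=k$
and
\[
\ch(A)=\{A_1\cup\dots\cup A_i : 1\leq i<k\}.
\]
The set compositions of $E$ form the set $\Comp_d$. A vector
$w\in\RR^E$ has \textbf{type} $A$ if it is constant on each block of
$A$ and increases strictly from each block to the next.

For $x\in\RR^E$ and $S\subset E$ put $x(S)=\sum_{i\in S}x_i$. A
\textbf{lattice generalized permutohedron} is a polytope
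\[
P(z)=\{x\in\RR^E : x(E)=z(E),\ x(S)\leq z(S)\text{ for all }S\subset E\},
\]
where $z:2^E\to\ZZ$ is submodular and $z(\emptyset)=0$. The base
polytope $P(M)$ of a matroid is obtained by taking $z$ to be its rank
function. The following facts are standard; see
\cite[Sections~2 and~3]{fujishige}.
\begin{proposition}\label{prop:standard}
  Let $P=P(z)$ be a lattice generalized permutohedron.
  \begin{enumerate}
  \item[(i)] The face of $P$ on which a vector of type $A$ is
    minimized is
    \[
    P_A=\{x\in P: x(S)=z(S)\text{ for all }S\in\ch(A)\}.
    \]
    It is the product of the polytopes $P(z_i)\subset\RR^{A_i}$, where
    \[
    z_i(T)=z(A_1\cup\dots\cup A_{i-1}\cup T)-z(A_1\cup\dots\cup A_{i-1}).
    \]
  \item[(ii)] The intersection of $P$ with a product of closed
    intervals having integer endpoints is empty or a lattice
    generalized permutohedron.
  \item[(iii)] $P\subset[0,1]^E$ if and only if $P$ is the base
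    polytope of a matroid.
  \end{enumerate}
\end{proposition}
When $P=P(M)$, the factors in (i) are base polytopes of minors of $M$.

Call $z$ \textbf{strictly submodular} if
$z(S)+z(T)>z(S\cup T)+z(S\cap T)$ whenever $S$ and $T$ are
incomparable.
\begin{lemma}\label{lem:strict}
  If $z$ is strictly submodular then $P(z)_A$ has dimension
  $d-\ell(A)$. Its relative interior is defined by $x(S)=z(S)$ for
  $S\in\ch(A)\cup\{E\}$, and $x(S)<z(S)$ for all other non-empty $S$.
\end{lemma}
\begin{proof}
  At a point $x\in P(z)$, strict submodularity forces the sets $S$
  with $x(S)=z(S)$ to form a chain. A non-empty set
  $S\notin\ch(A)\cup\{E\}$ is omitted by some maximal chain containing
  $\ch(A)$. At the vertex of $P(z)_A$ given by that chain we therefore
  have $x(S)<z(S)$. So the listed equalities are the only defining
  inequalities that are tight on the whole face, and both claims
  follow.
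\end{proof}

\subsection{The chromatic function as a lattice point count}
For a lattice generalized permutohedron $P$, define
$\psi_P:\Comp_d\to\ZZ$ by
\begin{equation}\label{eq:count}
  \psi_P(A)=(-1)^{\dim P_A}\,\bigl|\ZZ^E\cap\relint P_A\bigr|.
\end{equation}
This is unchanged when $P$ is translated by an integer vector. We
abbreviate $\psi_{P(M)}$ to $\psi_M$. The only lattice points of
$P(M)$ are its vertices, so $\psi_M(A)$ is $1$ if $P(M)_A$ is a vertex
and is $0$ otherwise. That is, $\psi_M(A)$ is the coefficient in
$\psi(M)$ of every word $x_{w_1}\cdots x_{w_d}$ with $w$ of type
$A$. From now on we identify $\psi(M)$ with $\psi_M$.

Let $[P]$ denote the indicator function of $P$. The next lemma
combines two well known operations on the polytope algebra
(\textit{cf.}~\cite{mcmullen}).
\begin{lemma}\label{lem:valuation}
  If $\sum_i a_i[P_i]=0$ for integers $a_i$ and lattice generalized
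  permutohedra $P_i$, then $\sum_i a_i\psi_{P_i}=0$.
\end{lemma}
\begin{proof}
  The Euler characteristic $\chi$ is a linear functional on the span
  of the indicator functions of polytopes. Let $C_\delta(x)$ be the
  closed cube with center $x$ and side $2\delta$, and let $w$ have
  type $A$. Then
  \[
  [P_A](x)=[P](x)-\lim_{\delta\to0^+}\lim_{\epsilon\to0^+}
  \chi\bigl(P\cap C_\delta(x)\cap\{y: w\cdot y\leq w\cdot x-\epsilon\}\bigr),
  \]
  because the limit is $1$ when $x\in P\setminus P_A$ and is $0$
  otherwise. Next, for any polytope $F$,
  \[
  (-1)^{\dim F}[\relint F](x)=[F](x)-\lim_{\delta\to0^+}
  \chi\bigl(F\cap\partial C_\delta(x)\bigr).
  \]
  Indeed, for small $\delta$ the intersection is empty if $x\notin F$,
  contractible if $x$ is on the relative boundary of $F$, and a sphere
  of dimension $\dim F-1$ otherwise. The right sides are linear in
  $[P]$ and in $[F]$, respectively. Apply the two formulas in turn and
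  sum over $x\in\ZZ^E$.
\end{proof}

\begin{corollary}\label{cor:cutting}
  For every lattice generalized permutohedron $P\subset\RR^E$, the
  function $\psi_P$ is a $\ZZ$-linear combination of functions
  $\psi_M$ of matroids on $E$.
\end{corollary}
\begin{proof}
  We cut by unit cubes, as in \cite{ehl}. Cover $P$ by finitely many
  integer translates $C_1,\dots,C_m$ of $[0,1]^E$. By inclusion and
  exclusion,
  \[
  [P]=\sum_{\emptyset\neq J\subset\{1,\dots,m\}}(-1)^{|J|-1}
  \Bigl[P\cap\bigcap_{j\in J}C_j\Bigr].
  \]
  Each non-empty intersection is an integer translate of a matroid
  base polytope, by parts (ii) and (iii) of
  Proposition~\ref{prop:standard}. Now apply
  Lemma~\ref{lem:valuation}.
\end{proof}

\section{Extension from max-min compositions}\label{sec:extension}
A set composition $A$ of $E$ is \textbf{max-min} if
$\max A_i>\min A_{i+1}$ for all $i<\ell(A)$. Cutting a permutation
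$\pi=\pi_1\cdots\pi_d$ into its maximal increasing runs gives a
max-min composition $R(\pi)$. This is a bijection, whose inverse lists
each block in increasing order. Hence there are $d!$ max-min
compositions.

We first show that a combination of chromatic functions is determined
by its values on these compositions, and then that the values can be
prescribed freely.

\subsection{The balancing equations}\label{sec:equations}
Let $f:\Comp_d\to\ZZ$. Given $A=(A_1|\cdots|A_k)$ and an element $a$
of a block $A_i$, set
\[
\sigma_{A,a}(f)=\sum_B(-1)^{\ell(B)}
f(A_1|\cdots|A_{i-1}|B|A_{i+1}|\cdots|A_k),
\]
where $B$ runs over the set compositions of $A_i$ whose last block
contains $a$. We say that $f$ is \textbf{balanced} if
\[
\sigma_{A,a}(f)=\sigma_{A,b}(f)
\]
for every $A$ and all $a,b$ in a common block of $A$. The balanced
functions form a group $\W_d$.

A set composition of a poset $Q$ is \textbf{strict} if $i$ lies in an
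earlier block than $j$ whenever $i\prec j$ in $Q$. Part (i) of the
next lemma is a case of Stanley's reciprocity theorem for order
polynomials \cite{stanley}.
\begin{lemma}\label{lem:poset}
  Let $Q$ be a finite poset.
  \begin{enumerate}
  \item[(i)] The sum of $(-1)^{\ell(B)}$ over the strict set
    compositions $B$ of $Q$ is $(-1)^{|Q|}$.
  \item[(ii)] The same sum, restricted to those $B$ whose last block
    contains a given element $a$, is $(-1)^{|Q|}$ if $a$ is the only
    maximal element of $Q$, and is $0$ otherwise.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on $|Q|$, the empty poset being trivial. A strict
  composition consists of a last block $T$, which is any non-empty set
  of maximal elements, preceded by a strict composition of
  $Q\setminus T$. By (i) for $Q\setminus T$, the compositions with
  last block $T$ contribute $(-1)^{|Q|-|T|+1}$. Summing over all $T$
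  gives (i), and summing over those containing $a$ gives (ii).
\end{proof}

\begin{proposition}\label{prop:balanced}
  For every matroid $M$ on $E$, the function $\psi_M$ is balanced.
\end{proposition}
\begin{proof}
  Fix $A$ and a block $U=A_i$, which we may assume has at least two
  elements. By Proposition~\ref{prop:standard}(i), there are a minor
  $N$ of $M$ on $U$ and a constant $c\in\{0,1\}$ such that
  \[
  \psi_M(A_1|\cdots|A_{i-1}|B|A_{i+1}|\cdots|A_k)=c\,\psi_N(B)
  \]
  for all set compositions $B$ of $U$.

  For a basis $I$ of $N$, let $Q_I$ be the poset on $U$ in which
  $p\prec q$ when $p\in I$, $q\notin I$ and $(I\setminus p)\cup q$ is
  a basis. These are the posets used in \cite{bjr}. The basis $I$ is
  the unique basis of minimum weight exactly when every single
  exchange increases its weight. For a weighting of type $B$, this
  says that $B$ is strict for $Q_I$. Thus $\psi_N(B)$ is the number of
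  bases $I$ for which $B$ is strict, and Lemma~\ref{lem:poset} gives
  \[
  \sigma_{A,a}(\psi_M)=c\,(-1)^{|U|}\,
  \bigl|\{I : a\text{ is the only maximal element of }Q_I\}\bigr|.
  \]
  The element $a$ is the only maximal element of $Q_I$ if and only if
  $p\prec a$ for every $p\neq a$. This means that $I=U\setminus a$ and
  that $U\setminus p$ is a basis for every $p\in U$. So the number of
  such $I$ is $1$ if $N$ is uniform of rank $|U|-1$, and is $0$
  otherwise. In neither case does it depend on $a$.
\end{proof}

\begin{proposition}\label{prop:unique}
  A balanced function that vanishes on every max-min composition is
  zero.
\end{proposition}
\begin{proof}
  Let $\inv(A)$ be the number of pairs $p>q$ such that $p$ is in an
  earlier block of $A$ than $q$. Suppose that $f$ is a non-zero
  function as in the statement. Among the compositions with
  $f(A)\neq0$, choose one with $\ell(A)$ maximal and, subject to that,
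  with $\inv(A)$ maximal. Since $A$ is not max-min, there is an index
  $i$ with
  \[
  a:=\max A_i<\min A_{i+1}=:b.
  \]
  Let $A'$ be obtained by merging $A_i$ and $A_{i+1}$ into one block
  $U$, and consider the equation
  $\sigma_{A',a}(f)-\sigma_{A',b}(f)=0$.

  The terms with $\ell(B)\geq3$ vanish by the maximality of
  $\ell(A)$. The terms in which the last block of $B$ contains both
  $a$ and $b$ cancel. What remains is one term, with coefficient
  $\pm1$, for each $B=(S\,|\,U\setminus S)$ such that $S$ contains
  exactly one of $a$ and $b$. The choice $S=A_i$ gives $\pm f(A)$.

  The elements $a$ and $b$ are consecutive in $U$, so no other such
  $S$ is an initial segment of $U$. Each of the other compositions
  therefore has an inversion within $U$, whereas $A$ has none. Its
  remaining inversions are those of $A$. By the maximality of
  $\inv(A)$, the function $f$ vanishes on these compositions. Hence
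  $f(A)=0$, a contradiction.
\end{proof}

\subsection{A triangular family}
For a permutation $\pi$ of $E$, write $\pi[i]=\{\pi_1,\dots,\pi_i\}$
and
\[
\Asc(\pi)=\{\pi[i] : 1\leq i<d,\ \pi_i<\pi_{i+1}\}.
\]
The chain $\pi[1]\subset\dots\subset\pi[d-1]$ is the disjoint union of
$\Asc(\pi)$ and $\ch(R(\pi))$. In particular,
$|\Asc(\pi)|=d-\ell(R(\pi))$.

Put $z(S)=2|S|(d-|S|)$, so that
\[
z(S)+z(T)-z(S\cup T)-z(S\cap T)=4\,|S\setminus T|\,|T\setminus S|.
\]
For $J\subset\Asc(\pi)$, let $z_J(S)=z(S)+1$ if $S\in J$, and let
$z_J(S)=z(S)$ otherwise. Replacing $z$ by $z_J$ lowers the left side
of the last display by at most $2$, so $z_J$ is strictly
submodular. Define
\[
f_\pi=\sum_{J\subset\Asc(\pi)}(-1)^{|J|}\,\psi_{P(z_J)}.
\]
By Corollary~\ref{cor:cutting}, $f_\pi$ is a $\ZZ$-linear combination
of chromatic functions of matroids. Below, $\inv(\pi)$ is the usual
number of inversions of a permutation.

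\begin{proposition}\label{prop:triangular}
  Let $\pi$ and $\rho$ be permutations of $E$. Then
  \begin{enumerate}
  \item[(i)] $f_\pi(R(\pi))=1$, and
  \item[(ii)] if $\rho\neq\pi$ and $f_\pi(R(\rho))\neq0$, then
    $\inv(\rho)<\inv(\pi)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $A=R(\pi)$. By Lemma~\ref{lem:strict}, a lattice point $x$ lies
  in the relative interior of $P(z_J)_A$ if and only if
  \begin{align*}
    x(S)&=z(S) &&\text{for }S\in\ch(A)\cup\{E\},\\
    x(S)&\leq z(S) &&\text{for }S\in J,\\
    x(S)&<z(S) &&\text{for all other non-empty }S.
  \end{align*}
  Each such pair $(x,J)$ contributes $(-1)^{d-\ell(A)+|J|}$ to
  $f_\pi(A)$. Fix a point $x$ that occurs in some pair. The sets $J$
  paired with $x$ are exactly those with
  \[
  \{S\in\Asc(\pi):x(S)=z(S)\}\subset J\subset\Asc(\pi).
  \]
  Their contributions cancel unless $x(S)=z(S)$ for every
  $S\in\Asc(\pi)$. In that case $x(\pi[i])=z(\pi[i])$ for all $i$, so
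  $x$ is the vertex $P(z)_{(\pi_1|\cdots|\pi_d)}$. This vertex is a
  lattice point, and it satisfies the required strict inequalities by
  Lemma~\ref{lem:strict}. It is paired only with $J=\Asc(\pi)$, and
  contributes $1$. This proves (i).

  For (ii), suppose first that some $S\in\Asc(\pi)$ is incomparable
  with a member of $\ch(R(\rho))$. By the product formula in
  Proposition~\ref{prop:standard}(i), the face $P(z_J)_{R(\rho)}$ does
  not depend on the value $z_J(S)$. The terms of $f_\pi(R(\rho))$ then
  cancel in pairs, by adding $S$ to $J$ or removing it.

  So if $f_\pi(R(\rho))\neq0$, then $\Asc(\pi)\cup\ch(R(\rho))$ is a
  chain. Choose a permutation $\tau$ such that every member of this
  chain has the form $\tau[i]$. Then $\tau$ is obtained from $\rho$ by
  rearranging letters within increasing runs. It is also obtained from
  $\pi$ by rearranging letters within decreasing runs. It follows that
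  \[
  \inv(\rho)\leq\inv(\tau)\leq\inv(\pi),
  \]
  with equality throughout only if $\rho=\tau=\pi$.
\end{proof}

\subsection{The extension theorem}
We can now prove the result stated in the introduction.
\begin{theorem}\label{thm:extension}
  The group $\W_d$ has the following properties.
  \begin{enumerate}
  \item[(i)] It is the $\ZZ$-linear span of the functions $\psi_M$,
    for $M$ a matroid on $E$.
  \item[(ii)] Every integer valued function on the max-min
    compositions of $E$ extends uniquely to an element of $\W_d$.
  \end{enumerate}
  In particular, the span of the $\psi_M$ is free of rank $d!$.
\end{theorem}
\begin{proof}
  Let $V$ be the span of the $\psi_M$. By
  Proposition~\ref{prop:balanced}, $V\subset\W_d$. Restriction to the
  max-min compositions is a homomorphism $\W_d\to\ZZ^{d!}$, which is
  injective by Proposition~\ref{prop:unique}.

  Order the permutations of $E$ compatibly with their numbers of
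  inversions. By Proposition~\ref{prop:triangular}, the matrix
  $\bigl(f_\pi(R(\rho))\bigr)$ is triangular with ones on the
  diagonal. Since every $f_\pi$ lies in $V$, restriction maps $V$ onto
  $\ZZ^{d!}$. Therefore $V=\W_d$ and restriction is an isomorphism.
\end{proof}

\section{Chromatic functions and nested matroids}\label{sec:nested}
Here we turn the description of the image of $\psi$ into a description
of its kernel. We first recall what is known about nested matroids.

\subsection{Nested matroids}
A flat of a matroid is \textbf{cyclic} if it is a union of circuits. A
matroid is \textbf{nested} if its cyclic flats form a chain; these are
also called Schubert matroids. The following is \cite[Theorem~4.2]{df},
restricted to the unit cube.
\begin{theorem}[Derksen--Fink]\label{thm:df}
  Let $M$ be a matroid on $E$. For $A\in\Comp_d$, let $N_A$ be the
  nested matroid with base polytope
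  \[
  \{x\in[0,1]^E : x(E)=\rk_M(E),\ x(S)\leq\rk_M(S)\text{ for all }S\in\ch(A)\}.
  \]
  Then $[P(M)]=\sum_{A}(-1)^{d-\ell(A)}[P(N_A)]$.
\end{theorem}
Every basis of $M$ is a basis of $N_A$. Hence if $M$ is loopless then
so is each $N_A$.

Hampe showed that the loopless nested matroids on $E$ are counted,
according to rank, by the Eulerian numbers \cite{hampe}. Their total
number is therefore $d!$.

\subsection{Linear independence and the kernel}
Let $\Mat_d$ be the free abelian group on the matroids on $E$, and
extend $\psi$ linearly to it. Two kinds of elements lie in the kernel:
\begin{enumerate}
\item[(a)] sums $\sum a_M M$ such that $\sum a_M[P(M)]=0$;
\item[(b)] differences $M-M'$, where $M'$ is obtained from $M$ by
  turning a loop into a coloop.
\end{enumerate}
For (a) this is Lemma~\ref{lem:valuation}. For (b), the polytope
$P(M')$ is an integer translate of $P(M)$.

\begin{theorem}\label{thm:nested}
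  The following hold for every $d\geq1$.
  \begin{enumerate}
  \item[(i)] The functions $\psi_N$, for $N$ a loopless nested matroid
    on $E$, form a $\ZZ$-basis of $\psi(\Mat_d)$. This group has rank
    $d!$.
  \item[(ii)] The square matrix $\bigl(\psi_N(A)\bigr)$, with $N$
    loopless and nested and $A$ max-min, has determinant $\pm1$.
  \item[(iii)] The kernel of $\psi$ on $\Mat_d$ is generated by the
    elements \textup{(a)} and \textup{(b)}.
  \item[(iv)] A combination $\sum a_M M$ of loopless matroids is in
    the kernel if and only if $\sum a_M[P(M)]=0$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $K$ be the subgroup generated by (a) and (b). By
  Theorem~\ref{thm:df}, the quotient $\Mat_d/K$ is generated by nested
  matroids. Turning all loops into coloops removes them from every
  cyclic flat, and so preserves nestedness. Thus $\Mat_d/K$ is
  generated by the $d!$ loopless nested matroids.

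  By Theorem~\ref{thm:extension}, $\psi$ maps $\Mat_d/K$ onto the free
  abelian group $\W_d$ of rank $d!$. The images of the $d!$ generators
  must then be a basis, and the map must be injective. This proves (i)
  and (iii). Part (ii) follows from (i) and
  Theorem~\ref{thm:extension}(ii).

  For (iv), Theorem~\ref{thm:df} lets us write
  $\sum a_M[P(M)]=\sum b_N[P(N)]$ with every $N$ loopless and
  nested. Then $\sum a_M\psi_M=\sum b_N\psi_N$. If this is zero, then
  all $b_N$ vanish by (i). The converse is Lemma~\ref{lem:valuation}.
\end{proof}

A function from matroids to an abelian group is \textbf{valuative} if
its linear extension kills the elements (a). The theorem says that,
for loopless matroids, $\psi$ is universal among such functions.
\begin{corollary}
  Let $\phi$ be a valuative function from loopless matroids on $E$ to
  an abelian group $H$. There are unique elements $h_A\in H$, indexed
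  by max-min compositions, such that $\phi(M)=\sum_A\psi_M(A)\,h_A$
  for every loopless $M$.
\end{corollary}
\begin{proof}
  By parts (i) and (iv) of Theorem~\ref{thm:nested}, $\phi$ factors
  uniquely through a homomorphism $\W_d\to H$. Express this
  homomorphism in the coordinates of Theorem~\ref{thm:extension}(ii).
\end{proof}

\begin{remark}
  Theorem~\ref{thm:nested} does not depend on our ordering
  conventions. Defining genericity by maximum weight replaces $\psi_M$
  with $\psi_{M^*}$, which is obtained from $\psi_M$ by reversing set
  compositions. Reversal is thus an automorphism of $\psi(\Mat_d)$,
  and it carries a basis to a basis. Similarly, relabelling $i$ as
  $d+1-i$ shows that the max-min condition may be replaced by
  $\min A_i<\max A_{i+1}$.
\end{remark}

For example, let $d=3$, and let $N_{ij}$ be the matroid in which $i$
and $j$ are parallel and the third element is a coloop. The matrix in
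Theorem~\ref{thm:nested}(ii) is
\[
\begin{array}{c|cccccc}
 &123&13|2&23|1&2|13&3|12&3|2|1\\ \hline
U_{3,3}&1&1&1&1&1&1\\
U_{2,3}&0&1&1&0&0&1\\
N_{12} &0&1&1&1&0&1\\
N_{13} &0&0&1&0&1&1\\
N_{23} &0&1&0&1&1&1\\
U_{1,3}&0&0&0&1&1&1
\end{array}
\]
where $U_{r,3}$ is the uniform matroid of rank $r$.

\section{Two interpretations of the balancing equations}\label{sec:toric}
\subsection{Line bundles on the permutohedral variety}
Our reference for toric varieties is \cite{cls}. The vectors of type
$A$ form the relative interior of a cone in
$\RR^E/\RR(1,\dots,1)$. These cones make up the fan of the
permutohedral variety $X$, a smooth projective toric variety over
$\CC$ with $d!$ torus fixed points. Let $X_A$ be the orbit closure
belonging to $A$, and define
\[
\Theta:K_0(X)\to\ZZ^{\Comp_d},\qquad
\Theta(\xi)(A)=\chi(X_A,\xi|_{X_A}).
\]
The functions in the image of $\Theta$ are the Grothendieck weights
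studied in \cite{wang}.

A lattice generalized permutohedron $P$ determines a globally
generated line bundle $\mathcal{L}_P$ on $X$, whose restriction to
$X_A$ is the line bundle of the face $P_A$. By Demazure vanishing,
$n\mapsto\chi(X_A,\mathcal{L}_P^{\otimes n})$ is the Ehrhart
polynomial of $P_A$. Ehrhart reciprocity turns its value at $n=-1$
into \eqref{eq:count}. Therefore
\begin{equation}\label{eq:line bundle}
  \Theta([\mathcal{L}_P^{-1}])=\psi_P.
\end{equation}

\begin{corollary}
  The map $\Theta$ is an isomorphism from $K_0(X)$ onto the span of
  the chromatic word-quasisymmetric functions of matroids on $E$. It
  sends $[\mathcal{L}_{P(M)}^{-1}]$ to $\psi(M)$.
\end{corollary}
\begin{proof}
  The variety $X$ is paved by $d!$ affine spaces \cite{bb}, so
  $K_0(X)$ is generated by $d!$ elements. By \eqref{eq:line bundle}
  and Theorem~\ref{thm:extension}, the image of $\Theta$ contains
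  $\W_d$, which has rank $d!$ and hence finite index in the
  image. Since $\W_d$ is defined by homogeneous linear equations, it
  equals the image. A surjection onto $\ZZ^{d!}$ from an abelian group
  with $d!$ generators is an isomorphism.
\end{proof}

In these terms, Proposition~\ref{prop:triangular} is a lattice point
form of the familiar triangularity between opposite
Bia{\l}ynicki-Birula decompositions. The fact that line bundles of
matroid polytopes span $K_0(X)$ is the permutohedral counterpart of
the result of \cite{ehl} mentioned in the introduction.

\subsection{Comparison to a theorem of Greene and Zaslavsky}
Let $G$ be a simple graph on $E$. Put $Y_G(A)=1$ if no edge of $G$ has
both ends in one block of $A$, and $Y_G(A)=0$ otherwise. These are the
coefficients of the chromatic symmetric function in noncommuting
variables of Gebhard and Sagan \cite{gs}.
\begin{corollary}
  The function $Y_G$ is balanced. It is a unique $\ZZ$-linear
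  combination of the chromatic functions of loopless nested matroids
  on $E$.
\end{corollary}
\begin{proof}
  For an edge $e$, let $\epsilon_e(A)$ be $1$ if both ends of $e$ lie
  in one block of $A$, and $0$ otherwise. Expand
  $Y_G=\prod_e(1-\epsilon_e)$. The product of the $\epsilon_e$ over a
  set of edges equals the product over a spanning forest of that
  set. Writing each remaining factor as $1-(1-\epsilon_e)$ expresses
  $Y_G$ as an integer combination of functions $Y_F$ with $F$ a
  forest.

  For each edge of a forest $F$, take the segment joining the two
  corresponding standard basis vectors, and let $Z$ be the Minkowski
  sum of these segments. Then $Z$ is a lattice generalized
  permutohedron that is lattice equivalent to a unit cube. The face
  $Z_A$ is a vertex exactly when $Y_F(A)=1$, so $Y_F=\psi_Z$. The
  result now follows from Corollary~\ref{cor:cutting} and
  Theorems~\ref{thm:extension} and~\ref{thm:nested}.
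\end{proof}

A composition with $Y_G(A)=1$ is strict for the poset of exactly one
acyclic orientation of $G$. For the composition $(E)$ with one block,
Lemma~\ref{lem:poset} shows that $(-1)^d\sigma_{(E),a}(Y_G)$ counts
the acyclic orientations whose only sink is $a$. The balancing
equations for $Y_G$ thus recover the theorem of Greene and Zaslavsky
that this number does not depend on $a$ \cite{gz}. By
Theorem~\ref{thm:extension}, the same equations, imposed in every
block, characterize the integer combinations of chromatic functions of
matroids.

\end{document}
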